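\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\calQ{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{A short proof of the classification of sums of two nilpotent quaternionic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calQ$ be a quaternion division algebra over a field of any characteristic, and let $n \geq 3$.
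De Seguins Pazzis has shown that, outside of three special types, an $n$-by-$n$ matrix over $\calQ$ with reduced trace zero
is similar to a matrix with diagonal zero, and hence is the sum of two nilpotent matrices.

We give a short proof of this theorem, with no induction on $n$. A first change of basis adds an arbitrary commutator to the sum of the diagonal entries,
and a second one distributes that sum at will along the diagonal. The same argument determines all the diagonals that occur in the similarity class.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Over a field, the diagonals that occur in a similarity class are described by a well-known result of Fillmore \cite{Fillmore}:

\begin{theo}\label{theo:Fillmore}
Let $A$ be a nonscalar $n$-by-$n$ matrix over a field, and let $d_1,\dots,d_n$ be scalars whose sum is the trace of $A$.
Then $A$ is similar to a matrix with diagonal $(d_1,\dots,d_n)$.
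\end{theo}

By taking all the $d_i$'s equal to zero and cutting the resulting matrix into its two strictly triangular parts, one sees that
every nonscalar matrix with trace zero is the sum of two nilpotent matrices.

Over a division ring, the sum of the diagonal entries is a similarity invariant only up to sums of commutators $[a,b]:=ab-ba$.
Amitsur and Rowen \cite{AR} observed that a noncentral matrix is still similar to one with at most one nonzero diagonal entry.
That last entry cannot always be removed: Breaz and Zhou \cite[Lemma 3.7]{BZ} proved that $\Diag(q,0,\dots,0)$ is never the sum of two nilpotent
matrices if $q \neq 0$, even though $q$ may be a commutator.

Over a quaternion division algebra, de la Cruz et al showed that three nilpotent summands suffice for every matrix with size at least $2$
and reduced trace zero (see the account in \cite[Section 1.1]{dSP}). De Seguins Pazzis \cite{dSP} then found exactly when two are enough.
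Our aim is to give a short proof of his main theorem, which we state after fixing some notation.

\subsection{A few facts on endomorphisms over division rings}\label{section:review}

Let $D$ be a division ring with center $C$. All vector spaces over $D$ are finite-dimensional right vector spaces, and
the matrix $M=(m_{i,j})$ of an endomorphism $u$ in a basis $(e_1,\dots,e_n)$ is defined by $u(e_j)=\sum_i e_i\, m_{i,j}$.
We put $\Tr(M):=\sum_i m_{i,i}$. This element of $D$ depends on the basis, but it is unaffected by a change of basis with coefficients in $C$,
because $\Tr(AB)=\Tr(BA)$ whenever $B$ has its entries in $C$.

The \textbf{scalar} endomorphisms are the maps $x \mapsto x\lambda$ with $\lambda \in C$, and we write $u-\lambda$ for $x \mapsto u(x)-x\lambda$.
An \textbf{eigenvector} of $u$ is a nonzero vector $x$ such that $u(x)=xq$ for some $q \in D$, called its eigenvalue.
Replacing $x$ with $xg$, where $g \in D^\times$, replaces $q$ with its conjugate $g^{-1}qg$.
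If there is a basis of eigenvectors, $u$ is called \textbf{diagonalisable}.
If $x$ is neither zero nor an eigenvector, then
$$P_x:=\Vect\bigl(x,u(x)\bigr)$$
is a plane, i.e., a $2$-dimensional subspace.

Throughout, $\calQ$ is a quaternion division algebra over a field $\F$, that is, a division ring with center $\F$ and dimension $4$ over $\F$.
Its reduced trace $t : \calQ \rightarrow \F$ is a nonzero $\F$-linear form that satisfies $t(ab)=t(ba)$, in every characteristic (see \cite{Voight}).
Hence, for an endomorphism $u$ of a $\calQ$-vector space, the \textbf{reduced trace} $\tr(u):=t(\Tr M)$ is the same for all the matrices $M$ that represent $u$.

\subsection{The special types, and the main theorem}

Following \cite{dSP}, we say that an endomorphism is of:
\begin{itemize}
\item \textbf{special type I} if it is scalar and nonzero;
\item \textbf{special type II} if it is the sum of a scalar endomorphism and of an endomorphism with rank $1$;
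\item \textbf{special type III} if it is represented by $\Diag(q,q,q)$ for some $q \neq 0$. After rescaling the basis vectors, this is the same as being
a nonzero diagonalisable endomorphism of a $3$-dimensional space whose eigenvalues are all conjugate.
\end{itemize}
An endomorphism of none of these types is called \textbf{nonspecial}. Here is the main result of \cite{dSP} (Theorem 1.5 there):

\begin{theo}[de Seguins Pazzis]\label{theo:main}
Let $u$ be a nonspecial endomorphism of a $\calQ$-vector space with dimension $n \geq 3$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\tr(u)=0$;
\item some matrix with diagonal zero represents $u$;
\item $u$ is the sum of two nilpotent endomorphisms.
\end{enumerate}
\end{theo}

At no extra cost, we will obtain the full analogue of Theorem \ref{theo:Fillmore}:

\begin{theo}\label{theo:diagonal}
Let $u$ be a nonzero nonspecial endomorphism of a $\calQ$-vector space with dimension $n \geq 3$, and let $d_1,\dots,d_n$ belong to $\calQ$.
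Then $u$ is represented by a matrix with diagonal $(d_1,\dots,d_n)$ if and only if $t(d_1+\cdots+d_n)=\tr(u)$.
\end{theo}

\subsection{Strategy, and organization of the article}

The proof in \cite{dSP}, which is the only earlier one we know of, clears the diagonal entries one at a time by induction on $n$.
It needs the solution of the problem for $n=2$, a completion lemma that rests on the conjugacy criterion for quaternions,
a lemma on local linear dependence for $n=3$, and a study of the rank $1$ perturbations of each special type, so that the induction can avoid these types.

We work instead with the \emph{sum} of the diagonal entries. An \textbf{admissible pair} for $u$ is a pair $(x,H)$, consisting of a vector and a linear hyperplane, such that:
\begin{center}
$x$ and $u(x)$ are linearly independent vectors of $H$, and $u(H) \not\subseteq H$.
\end{center}
The second condition allows one to add any commutator to the sum of the diagonal entries, and the first one allows one to distribute the new sum freely.
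The special types then play a part only once, when we look for an admissible pair.

Section \ref{section:classical} contains two known lemmas, with proofs.
The changes of basis are performed in Section \ref{section:diagonal}, and admissible pairs are found in Section \ref{section:existence}.
Both theorems follow at once in Section \ref{section:proof}.
Section \ref{section:special} is a complement, not used in the proof of the theorems, in which we recover the results of \cite{dSP} on the special types.

\section{Two classical lemmas}\label{section:classical}

Both results below also appear in \cite{dSP} (Lemma 3.1 and Remark 6.1). The proof of the first one is the usual one.

\begin{lemma}\label{lemma:scalar}
Let $u$ be an endomorphism of a $D$-vector space with dimension at least $2$. If all the nonzero vectors are eigenvectors of $u$, then $u$ is scalar.
\end{lemma}

\begin{proof}
Two linearly independent vectors have the same eigenvalue as their sum. Two dependent nonzero vectors can both be compared with a vector outside of their span.
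So all the nonzero vectors share one eigenvalue $\lambda$. Then $xg\lambda=u(xg)=x\lambda g$ for every vector $x$ and every $g \in D$, whence $\lambda \in C$.
\end{proof}

\begin{lemma}\label{lemma:commutator}
Every $q \in \calQ$ such that $t(q)=0$ is a commutator.
\end{lemma}

\begin{proof}
The equation $t(aq)=0$ is $\F$-linear in $a$, so it has a solution $a \in \calQ \setminus \F$.
The centralizer of $a$ is a division subalgebra that lies strictly between $\F$ and $\calQ$; its dimension divides $4$, and hence equals $2$.
Thus $b \mapsto [a,b]$ has rank $2$ over $\F$. Its range is included in
$$S:=\{z \in \calQ : \; t(z)=t(az)=0\}.$$
The bilinear form $(y,z) \mapsto t(yz)$ is nondegenerate because $t \neq 0$ and $\calQ$ is a division ring, so $\dim_\F S=2$.
Hence the range is $S$, which contains $q$.
\end{proof}

\section{Adjusting the diagonal}\label{section:diagonal}

In this section and the next one, $u$ is an endomorphism of a vector space $V$ with dimension $n \geq 3$ over an arbitrary division ring $D$ with center $C$.

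\subsection{Distributing the sum}

The first lemma is Borobia's two-step proof of Fillmore's theorem \cite{Borobia}, carried over to division rings.

\begin{lemma}\label{lemma:distribute}
Let $M$ be the matrix of $u$ in a basis $(e_1,\dots,e_n)$ such that $u(e_1)=e_2$. If $d_1+\cdots+d_n=\Tr(M)$,
then $u$ is represented by a matrix with diagonal $(d_1,\dots,d_n)$.
\end{lemma}

\begin{proof}
Replacing $e_2$ with $e_2-e_3-\cdots-e_n$ does not affect $\Tr(M)$, as this change of basis has central coefficients.
So we may assume instead that $u(e_1)=e_2+\cdots+e_n$, and in particular $m_{1,1}=0$.

Put $f_1:=e_1$, and $f_j:=e_j+e_1c_j$ for $j \geq 2$, where $c_j:=d_j-m_{j,j}$.
The last $n-1$ coordinates of a vector are the same in both bases. For $j \geq 2$, the coordinate of $u(f_j)=u(e_j)+u(e_1)c_j$ on $f_j$ is therefore
$m_{j,j}+c_j=d_j$. Finally, the coordinate of $u(f_1)=\sum_{j \geq 2}(f_j-f_1c_j)$ on $f_1$ is
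$$-(c_2+\cdots+c_n)=\Tr(M)-(d_2+\cdots+d_n)=d_1. \qedhere$$
\end{proof}

\subsection{Adding a commutator to the sum}

\begin{prop}\label{prop:shift}
Assume that $u$ has an admissible pair. Then there is a matrix $M$ that represents $u$ and has the following property:
whenever $d_1+\cdots+d_n-\Tr(M)$ is a commutator, $u$ is represented by a matrix with diagonal $(d_1,\dots,d_n)$.
\end{prop}

\begin{proof}
Let $(x,H)$ be admissible, and extend $e_1:=x$ and $e_2:=u(x)$ into a basis $(e_1,\dots,e_{n-1})$ of $H$.
Since $H$ is not invariant, $e_n:=u(e_k)$ lies outside of $H$ for some $k<n$.
Let $M$ be the matrix of $u$ in the basis $(e_1,\dots,e_n)$. Note that $m_{k,k}=0$, and put $m:=m_{n,n}$.

Write $d_1+\cdots+d_n-\Tr(M)=[a,b]$ with $a \neq 0$ (as $0=[1,0]$, this is no restriction). Replace the last basis vector with
$$e'_n:=e_n a^{-1}+e_k c, \quad \text{where} \quad c:=b-ma^{-1},$$
and denote by $M'$ the new matrix of $u$. The coordinates with index other than $k$ and $n$ are unaffected, and hence so are the corresponding diagonal entries.
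As for the other two, we have
$$u(e_k)=e_n=e'_n a-e_k\,ca \quad \text{and} \quad u(e'_n) \equiv e_n(ma^{-1}+c)=e_n b \equiv e'_n\,ab \pmod{H}.$$
Thus the entries $0$ and $m$ have become $-ca=m-ba$ and $ab$, and
$$\Tr(M')=\Tr(M)+[a,b]=d_1+\cdots+d_n.$$
The vectors $e_1$ and $e_2=u(e_1)$ have not moved, so Lemma \ref{lemma:distribute} applies to $M'$.
\end{proof}

\section{The existence of admissible pairs}\label{section:existence}

\begin{prop}\label{prop:existence}
If $u$ is nonzero and nonspecial, then it has an admissible pair.
\end{prop}

For $n=3$, this says that $(x,u(x),u^2(x))$ is a basis for some $x$. Over $\calQ$, that case is Lemma 6.5 of \cite{dSP}, which is proved there by a longer argument.
It is also akin to Baer's study \cite{Baer} of the collineations of a projective plane that fix a point on every line. We use neither result.

Since $u$ is nonzero and of neither type I nor type II, we have
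\begin{equation}\label{eq:rank}
\forall \lambda \in C, \quad \rk(u-\lambda) \geq 2.
\end{equation}
We will use twice the fact that $V$ is not the union of two proper subspaces.

\subsection{The case $n \geq 4$}

Assume that there is no admissible pair, and let $x$ be neither zero nor an eigenvector.
All the hyperplanes that include $P_x$ are invariant, and hence so are their intersections, that is, all the subspaces that include $P_x$.
As $\dim(V/P_x) \geq 2$, Lemma \ref{lemma:scalar} shows that $u$ induces a scalar endomorphism of $V/P_x$.
In view of \eqref{eq:rank}, we obtain $\lambda_x \in C$ such that
$$\im(u-\lambda_x)=P_x.$$

Now fix such a vector $x$ (there is one by Lemma \ref{lemma:scalar}), and pick $y$ outside of $P_x \cup \Ker(u-\lambda_x)$.
Then $u(y)-y\lambda_x$ is a nonzero vector of $P_x$. Hence $y$ is not an eigenvector, and $P_x+P_y=P_x+yD$ has dimension $3$.
Since $P_x \neq P_y$, we have $\lambda_x \neq \lambda_y$.
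Thus $(u-\lambda_x)-(u-\lambda_y)$ is a nonzero scalar endomorphism whose range is included in $P_x+P_y$. This contradicts $n \geq 4$.

\subsection{The case where $n=3$ and $u$ is not diagonalisable}

Here, some plane $E$ contains all the eigenvectors of $u$.
If every nonzero vector of $E$ were an eigenvector, then $u$ would be scalar on $E$ by Lemma \ref{lemma:scalar}, against \eqref{eq:rank}.
So we can take a nonzero $y \in E$ that is not an eigenvector. Pick $z$ outside of $E \cup P_y$, and put $H:=\Vect(y,z)$.

The plane $H$ is not invariant, because it contains $y$ and differs from $P_y$. It contains no eigenvector, because $H \cap E=yD$.
Finally, the linear map from $H$ to $V/H$ induced by $u$ is noninjective for reasons of dimension, so $u(x) \in H$ for some nonzero $x \in H$.
The pair $(x,H)$ is admissible.

\subsection{The case where $n=3$ and $u$ is diagonalisable}

Take a basis $(e_1,e_2,e_3)$ of eigenvectors, with eigenvalues $q_1,q_2,q_3$. These are not all conjugate, since $u$ is nonzero and not of type III.
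So we may assume that $q_1$ and $q_2$ are not conjugate.

We may also assume that $q_3 \notin \{q_1,q_2\}$. Indeed, if $q_3=q_1$, say, then $q_3$ is noncentral by \eqref{eq:rank}.
Rescaling $e_3$ then turns $q_3$ into a conjugate of $q_1$ other than $q_1$, and this conjugate cannot be $q_2$.

Put $x:=e_1+e_2+e_3$ and $H:=\Vect(x,u(x))$. Then $H$ contains
$$w:=u(x)-xq_3=e_1(q_1-q_3)+e_2(q_2-q_3),$$
in which both coefficients are nonzero. In particular $x$ and $w$ are linearly independent, so $H$ is a plane.
If $u(w)=wq$, then comparing coefficients shows that $q$ is conjugate to both $q_1$ and $q_2$, which is impossible.
Hence $w$ is not an eigenvector, and $P_w=\Vect(e_1,e_2)$. If $H$ were invariant it would equal $P_w$, whereas $x \notin P_w$.
The pair $(x,H)$ is therefore admissible, and Proposition \ref{prop:existence} is proved. \qed

\section{Proof of the main theorem}\label{section:proof}

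\begin{proof}[Proof of Theorem \ref{theo:diagonal}]
The condition is necessary by the definition of $\tr(u)$. Assume that it holds.
By Proposition \ref{prop:existence}, we can take a matrix $M$ as in Proposition \ref{prop:shift}.
Then $t\bigl(d_1+\cdots+d_n-\Tr(M)\bigr)=0$, so $d_1+\cdots+d_n-\Tr(M)$ is a commutator by Lemma \ref{lemma:commutator}.
Hence $u$ is represented by a matrix with diagonal $(d_1,\dots,d_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The implication (i) $\Rightarrow$ (ii) is trivial if $u=0$, and otherwise it is Theorem \ref{theo:diagonal} with $d_1=\cdots=d_n=0$.
Cutting a matrix with diagonal zero into its two strictly triangular parts gives (ii) $\Rightarrow$ (iii).
Finally, a nilpotent endomorphism has a strictly triangular matrix in a basis adapted to the kernels of its powers, so its reduced trace is zero.
As $\tr$ is additive, (iii) $\Rightarrow$ (i) follows.
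\end{proof}

\begin{Rem}
Quaternions enter the argument only through Lemma \ref{lemma:commutator}. Both theorems thus hold over any division ring in which every sum of commutators
is a commutator, if traces are taken modulo commutators.
\end{Rem}

\section{A complement on the special types}\label{section:special}

To complete the classification for $n \geq 3$, we add short proofs of Propositions 1.3 and 1.4 of \cite{dSP} in these dimensions.
An endomorphism of type I is never the sum of two nilpotent ones, since subtracting a nilpotent endomorphism from it leaves it invertible.
For the other two types, we borrow an observation of Breaz and Zhou \cite[Lemmas 3.3 and 3.4]{BZ}.

\begin{lemma}\label{lemma:Hessenberg}
Let $A \in \Mat_d(D)$ be nilpotent, with $a_{j+1,j}=1$ for all $j<d$, and $a_{i,j}=0$ whenever $i>j+1$. Then $\Tr(A)=0$.
\end{lemma}

\begin{proof}
Let $(e_1,\dots,e_d)$ be the standard basis, and put $e_{d+1}:=0$. By induction on $k \in \{1,\dots,d\}$, the vector $A^ke_1$ equals
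$e_{k+1}+e_k(a_{1,1}+\cdots+a_{k,k})$ modulo $\Vect(e_1,\dots,e_{k-1})$. Take $k=d$ and use $A^d=0$.
\end{proof}

\subsection{Special type II}

The proof of necessity below extends the argument of \cite[Lemma 3.7]{BZ}, where $\lambda=0$.

\begin{prop}
Let $V$ be a $D$-vector space with dimension $n \geq 3$, and let $u \in \End(V)$ and $\lambda \in C$ be such that $a:=u-\lambda$ has rank $1$.
Write $\im a=xD$ and $a(x)=xq$. If $u$ is the sum of two nilpotent endomorphisms, then $n\lambda+q=0$.
Conversely, if $n\lambda+q=0$ then $u$ is represented by a matrix with diagonal zero.
\end{prop}

\begin{proof}
Let $u=v+w$ with $v$ and $w$ nilpotent, and let $d$ be the least integer such that $v^d(x)=0$.
Then $(x,v(x),\dots,v^{d-1}(x))$ is a basis of a subspace $W$ that is invariant under $v$ and $a$, and hence under $w$.
In this basis, the matrix of $a_{|W}$ has its nonzero entries in the first row, which starts with $q$.
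Lemma \ref{lemma:Hessenberg} applies to the restriction of $-w=v-\lambda-a$ to $W$, and gives $d\lambda+q=0$.
If $d<n$, the scalar endomorphism $\lambda$ of $V/W$ is the sum of two nilpotent ones, so $\lambda=0$. In any case $n\lambda+q=0$.

Conversely, assume that $n\lambda+q=0$. As $\dim \Ker a \geq 2$, there is $y \notin xD$ such that $a(y)=x$.
In a basis that starts with $(y,x)$, the diagonal entries of the matrix of $u$ add up to $n\lambda+q=0$.
Replacing $x$ with $u(y)=x+y\lambda$ preserves this sum, and Lemma \ref{lemma:distribute} applies.
\end{proof}

\subsection{Special type III}

Here we use the same basis as in \cite[Section 5]{dSP}, and conclude with Lemma \ref{lemma:Hessenberg}.

\begin{prop}
Over $\calQ$, no endomorphism of special type III is the sum of two nilpotent endomorphisms.
\end{prop}

\begin{proof}
Let $u \in \End(V)$ be represented by $\Diag(q,q,q)$. Type I being settled, we assume that $q \notin \F$.
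Then $u$ is invertible, and it is annihilated by the minimal polynomial $p=X^2-\alpha X-\beta$ of $q$ over $\F$, which is irreducible.

Suppose that $u=v+w$ with $v$ and $w$ nilpotent, and take a nonzero $x \in \Ker w$, so that $v(x)=u(x) \neq 0$.
If $v^2(x)=0$, then the plane $P_x$, which is invariant under $u$, is also invariant under $v$ and $w$. Both vanish on the line $V/P_x$, which contradicts the surjectivity of $u$.
Hence $(x,v(x),v^2(x))$ is a basis of $V$. In it, the matrices of $u$ and $-w=v-u$ have the respective forms
$$\begin{bmatrix}
0 & \beta & ? \\
1 & \alpha & ? \\
0 & 0 & \gamma
\end{bmatrix} \quad \text{and} \quad
\begin{bmatrix}
0 & -\beta & ? \\
0 & -\alpha & ? \\
0 & 1 & -\gamma
\end{bmatrix}.$$
The first one shows that $p(\gamma)=0$. The lower-right $2$-by-$2$ block of the second one is nilpotent, so $\gamma=-\alpha \in \F$ by Lemma \ref{lemma:Hessenberg}.
This contradicts the irreducibility of $p$.
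\end{proof}

\end{document}
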